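\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\Box$\vspace{2ex}}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\large Cycle Indices for Classical Symmetric Spaces,\\
and the Average Order of a Symplectic or Orthogonal Matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman's cycle indices for the unitary, symplectic and orthogonal groups are shown to be cases of one product formula, valid for every serial algebra with involution over a finite field. It gives cycle indices for the classical symmetric spaces and graded Lie algebras, including Lie algebras of characteristic 2. We then prove Fulman's conjecture on the average order of a symplectic or orthogonal matrix. Every positive moment of the order is found to within a factor $\exp(O((\log\log n)^4))$, both in these groups and for a product of two random involutions.
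\end{abstract}

\section{Introduction and Background}

A cycle index is a generating function for conjugacy data which factors as an infinite product. The model is Polya's identity \cite{Po}, in which $a_i(\pi)$ counts the cycles of length $i$:
\[ \sum_{n\ge0}\frac{u^n}{n!}\sum_{\pi\in S_n}\prod_i x_i^{a_i(\p\
i)}=\prod_{i\ge1}e^{x_iu^i/i}. \]
For a matrix over $\F_q$, the role of the cycle type is played by the partitions $\lambda_\phi$ which rational canonical form attaches to the irreducible polynomials $\phi$. Kung \cite{Ku} and Stong \cite{St1} found the corresponding product for $GL(n,q)$. Fulman \cite{F}, starting from Wall's class sizes \cite{W}, found it for the unitary groups and, when $q$ is odd, for the symplectic and orthogonal groups. He asked for extensions to characteristic 2 and to Lie algebras, and for upper bounds to match his lower bounds on the average order of an element.

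Several extensions are now known. Even characteristic and the inverse transpose coset are treated by Fulman and Guralnick \cite{FG1} and by Fulman, Saxl and Tiep \cite{FST}. Groups related to the orthogonal groups are treated by Britnell \cite{B}, unitary and symplectic Lie algebras occur in \cite{FG2}, and limiting proportions are studied in \cite{FNP}. Fulman, Guralnick and Stong \cite{FGS} count adjoint orbits. Among symmetric spaces there are enumerations for $GL/Sp$ \cite{BKS}, for symmetric nilpotent matrices \cite{BGS}, and for certain pairs of involutions in linear and unitary groups \cite{DPS,GPR}.

Our first result, Theorem \ref{main}, is a cycle index for every algebra with involution whose indecomposable modules are uniserial. Its local factors are explicit, and it holds in every characteristic. For odd $q$, Theorem \ref{signs} refines it to individual orbits. Fulman's three factorization theorems are the case of a Laurent polynomial ring. Other algebras give the classical symmetric spaces and the classical graded Lie algebras of every period.

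The proof reduces a form modulo the radical of an endomorphism ring. That method is due to Wall \cite{W} and to Quebbemann, Scharlau and Schulte \cite{QSS}, and the labelling of nilpotent orbits by coloured strings is also classical (see \cite{O}). What is added here is a single formula for the sizes, and the range of spaces it covers.

Our second result concerns the average order $v(G)$ of an element of $G$. Stong \cite{St2} proved that $\log v(GL(n,q))=n\log q-\log n+o(\log n)$. Fulman proved this expression to be a lower bound for the other classical groups of rank $n$, and conjectured equality. Schmutz \cite{Sc} confirmed the unitary case. We know of no earlier solution in the symplectic or orthogonal case. The following theorem settles both and identifies the next term. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{intro}
Fix a prime power $q$, and let $G$ be $Sp(2n,q)$, $O^{\pm}(2n,q)$ or $O(2n+1,q)$. Put $\kappa=-\sum_{i\ \mathrm{odd}}\log(1-q^{-i})$. Then
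\[ \log v(G)=n\log q-\log n+(e^{-\gamma}\kappa+o(1))\frac{\log n}{\log\log n}. \]
\end{theorem}

Theorem \ref{order} is more precise. Its error term is $O((\log\log n)^4)$, it covers all positive moments, and through the new cycle indices it applies to products of two involutions.

Section \ref{SERIAL} proves the general factorization, and Section \ref{SPACES} works it out for graded Lie algebras and symmetric spaces. Section \ref{CHAR} estimates the chance of a given characteristic polynomial, Section \ref{ORDER} treats the order, and Section \ref{FUTURE} records what remains open.

\section{The Cycle Index of a Serial Algebra}\label{SERIAL}

Write $\F=\F_q$ and $(x)_m=(1-x)(1-x^2)\cdots(1-x^m)$. Let $A$ be a finitely generated $\F$-algebra. We suppose given an $\F$-linear anti-automorphism $*$ and a unit $\epsilon$ with
\[ a^{**}=\epsilon a\epsilon^{-1},\qquad \epsilon^*\epsilon=1, \]
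and a set $\Lambda$ of elements satisfying $a^*=-\epsilon a$. All modules are finite dimensional.

A \emph{pairing} of modules $M,N$ is a bilinear map $\beta:M\times N\to\F$ with $\beta(av,w)=\beta(v,a^*w)$. Equivalently, it is a homomorphism from $N$ to the dual module $M^\vee$. The transposition $\beta^\tau(w,v)=\beta(v,\epsilon w)$ is an involution on pairings. A \emph{form} on $M$ is a pairing of $M$ with itself such that $\beta^\tau=\beta$ and $\beta(av,v)=0$ for all $a\in\Lambda$, $v\in M$.

Three facts are immediate from the definitions. First, $\beta+\beta^\tau$ is always a form. Second, if $\beta^\tau=\beta$ and $a\in\Lambda$, then $\beta(av,v)$ is additive in $v$. Third, for odd $q$ the condition involving $\Lambda$ is automatic; its purpose is to express ``alternating'' in characteristic 2. By the second fact, a form on a direct sum consists of a form on each summand and an arbitrary pairing between each two summands. For the same reason, the space of forms commutes with extension of scalars.

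A \emph{string} is an indecomposable module for $A\otimes\bar\F$. Call $A$ \emph{serial} if every string has only one composition series. We assume this from now on. Let $S_l$ be the quotient of length $l$ of a string $S$, and define:
\begin{enumerate}
\item $[S,S']$ is the number of $l\ge1$ such that $S_l$ is isomorphic to a submodule of $S'$.
\item $\nu(S)$ is $1$ if $S$ carries a nondegenerate form, $-1$ if $S\cong S^\vee$ but $S$ carries none, and $0$ if $S\not\cong S^\vee$.
\end{enumerate}
An $A$-module $M$ is determined by the multiplicities $m_S$ of the strings in $M\otimes\bar\F$, and every finitely supported Frobenius invariant choice of multiplicities occurs. Call $M$ \emph{admissible} if $m_S=m_{S^\vee}$ for all $S$, and $m_S$ is even whenever $\nu(S)=-1$. Put
\[ d(M)=\frac12\sum_{S,S'}m_Sm_{S'}[S,S']-\frac12\sum_Sm_S\sum_{l}\nu(S_l). \]

\begin{lemma}\label{dim}
If $M\cong M^\vee$, the space of forms on $M$ has dimension $\dim\End M-d(M)$.
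\end{lemma}

\begin{proof}
We may work over $\bar\F$. Filter $\mathrm{Hom}(S,S')$ by the length of the image. The maps whose image has length at most $l$ are the maps from $S_l$ to the submodule of $S'$ of length $l$. Among these, the ones with shorter image are the non-isomorphisms. So the $l$th graded piece has dimension 1 if these two modules are isomorphic, and 0 otherwise. Thus $\dim\mathrm{Hom}(S,S')=[S,S']$.

For pairings of $S$ with itself, the $l$th piece has dimension $|\nu(S_l)|$. For forms on $S$, it has dimension 1 if $\nu(S_l)=1$ and 0 otherwise. Hence the dimension of the forms on $S$ is half that of the pairings, plus $\frac12\sum_l\nu(S_l)$. Adding the pairings between distinct summands of $M$ gives $\frac12\dim\End M+\frac12\sum_Sm_S\sum_l\nu(S_l)$.
\end{proof}

Frobenius and duality permute the strings. Let $o$ be the orbit of $S$ under the group they generate. Let $f$ be the size of the Frobenius orbit of the unordered pair $\{S,S^\vee\}$, and set $Q_o=q^f$. Define
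\[ h_o(m)=\begin{cases}
(Q_o^{-2})_{\lfloor m/2\rfloor}&\text{if }S\cong S^\vee,\\
(-1/Q_o)_m&\text{if $S\not\cong S^\vee$ and the $f$th power of Frobenius exchanges them},\\
(1/Q_o)_m&\text{otherwise.}\end{cases} \]
For admissible $M$, let $m_o$ be the common multiplicity of the strings in $o$, and put
\[ c(M)=q^{d(M)}\prod_oh_o(m_o). \]
Finally, link $S$ to $S'$ if they lie in one orbit or if $[S,S']\ne0$. The connected components are the \emph{blocks} $b$. Every module is the direct sum of its parts $M_b$, and this sum is orthogonal for every form. Let $x_{b,M}$ be variables, with $x_{b,0}=1$.

\begin{theorem}\label{main}
For every $q$ and every serial $A$,
\[ Z_A:=\sum_{(M,\beta)}\frac{u^{\dim M}}{|\Aut(M,\beta)|}\prod_bx_{b,M_b}
=\prod_b\sum_{M}x_{b,M}\frac{u^{\dim M}}{c(M)}. \]
The sum on the left is over isometry classes of modules with a nondegenerate form. The sum on the right is over admissible modules in the block $b$.
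\end{theorem}

\begin{proof}
Fix $M\cong M^\vee$. The sum of $1/|\Aut(M,\beta)|$ over classes of forms $\beta$ is the number of nondegenerate forms divided by $|\Aut M|$. By Lemma \ref{dim}, this is
\begin{equation}\label{ratio}
q^{-d(M)}\,\frac{\Pr(\text{a random form on $M$ is nondegenerate})}{\Pr(\text{a random endomorphism of $M$ is invertible})}.
\end{equation}
Write $M=\bigoplus R^{m_R}$ with the $R$ indecomposable over $\F$. Each $R$ corresponds to a Frobenius orbit of strings, and $D_R=\End R/\mathrm{rad}\End R$ is a field whose degree is the size of that orbit. The denominator in (\ref{ratio}) is $\prod_R(1/|D_R|)_{m_R}$.

The pairings of $R$ with $R^\vee$, modulo the degenerate ones, make a line $\mathcal L$ over $D_R$. A form on $M$ has, for each $R$, an $m_R\times m_R$ matrix of residues in $\mathcal L$. It is nondegenerate exactly when all these matrices are nonsingular. Matrices belonging to different orbits $o$ are independent. Put $m=m_R$ and $Q=Q_o$.

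If $R\not\cong R^\vee$, the matrix is uniform over $\F_Q$. So $R$ and $R^\vee$ together contribute $(1/Q)_m/(1/Q)_m^2=1/h_o(m)$ to (\ref{ratio}).

Suppose $R\cong R^\vee$. The actions of $D_R$ on $\mathcal L$ through the two arguments differ by an automorphism $\sigma$. Transposition exchanges these actions, so it is $\sigma$-semilinear and $\sigma^2=1$. On the idempotents of $D_R\otimes\bar\F$, the map $\sigma$ acts as duality acts on the strings. Hence $\sigma=1$ exactly when $S\cong S^\vee$.

If $\sigma\neq1$, then $D_R=\F_{Q^2}$. Every $\tau$-fixed element of $\mathcal L$ lies in the image of $1+\tau$, and so is the residue of a form. The matrix is therefore a uniform Hermitian matrix. It is nonsingular with probability $(Q^{-2})_m/(-1/Q)_m$, and the contribution is again $1/h_o(m)$.

If $\sigma=1$, then $D_R=\F_Q$ and $\tau=\pm1$ on $\mathcal L$. The residues of forms on $R$ are closed under addition and under multiplication by squares. So they make up $\mathcal L$ if $\nu(S)=1$, and they are $0$ if $\nu(S)=-1$. In the first case the matrix is uniform symmetric. In the second, $1+\tau$ vanishes on $\mathcal L$, and the matrix is uniform alternating. In either case, and in every characteristic, it is nonsingular with probability $(1/Q)_m/(Q^{-2})_{\lfloor m/2\rfloor}$, except that an alternating matrix of odd size is singular \cite{M}.

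Thus (\ref{ratio}) equals $1/c(M)$ for admissible $M$, and vanishes otherwise. Since $c(M)=\prod_bc(M_b)$, the series factors.
\end{proof}

\begin{theorem}\label{signs}
Let $q$ be odd and $M$ admissible. The isometry classes of nondegenerate forms on $M$ correspond to the choices of a sign for each $o$ with $\nu=1$ and $m_o>0$. For such a class, $1/|\Aut(M,\beta)|$ equals $1/c(M)$ times the product over these $o$ of
\[ \tfrac12\quad(m_o\text{ odd}),\qquad \tfrac12\bigl(1\pm Q_o^{-m_o/2}\bigr)\quad(m_o\text{ even}). \]
In particular, $Z_A$ still factors when its variables record the signs.
\end{theorem}

\begin{proof}
Suppose that nondegenerate forms $\beta,\beta'$ have the same residues. Then $\beta'(v,w)=\beta(v,(1+j)w)$, where $j\in\mathrm{rad}\End M$ is self-adjoint for $\beta$. The binomial series gives a self-adjoint square root of $1+j$, which is an isometry between the two forms. Also $\Aut M$ maps onto $\prod_R GL(m_R,D_R)$. So forms are classified by the congruence classes of their residue matrices.

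Only the symmetric matrices have an invariant, namely the discriminant. By the orders of the two orthogonal groups, the displayed numbers are the proportions of nonsingular symmetric matrices of each type.
\end{proof}

To read $Z_A$ as an average over a space of matrices, fix a semisimple $*$-stable subalgebra $A_0$ containing $\epsilon$. Let $V$ be an $A_0$-module with a nondegenerate form, $K$ its isometry group, and $X$ the set of extensions of $V$ to an $A$-module with the same form. The $K$-orbits on $X$ are isometry classes, and their stabilizers are the groups $\Aut(M,\beta)$. Hence
\[ Z_A=\sum_V\frac{u^{\dim V}}{|K|}\sum_{M\in X}\prod_bx_{b,M_b}. \]
For odd $q$ the signed variables determine $V$, so each individual space $X$ can be extracted.

\section{Cycle Indices of Graded Lie Algebras and Symmetric Spaces}\label{SPACES}

Most local factors are sums over partitions. Let $\lambda$ have conjugate $\lambda'$ and $m_i$ parts equal to $i$. For signs $\epsilon_1,\epsilon_2$, define
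\begin{align*}
c_{GL}(\lambda,Q)&=Q^{\sum(\lambda_i')^2}\prod_i(1/Q)_{m_i},\qquad
c_U(\lambda,Q)=Q^{\sum(\lambda_i')^2}\prod_i(-1/Q)_{m_i},\\
c_{\epsilon_1,\epsilon_2}(\lambda,Q)&=Q^{\frac12\sum\left((\lambda_i')^2-\epsilon_1\lceil\lambda_i/2\rceil-\epsilon_2\lfloor\lambda_i/2\rfloor\right)}\prod_i(Q^{-2})_{\lfloor m_i/2\rfloor}.
\end{align*}
In the last case, odd parts must have even multiplicity if $\epsilon_1=-1$, and even parts must have even multiplicity if $\epsilon_2=-1$. Below, $\phi$ is a monic irreducible polynomial in $\F[T]$ and $Q=q^{\deg\phi}$.

\begin{center}{\bf The Graded Lie Algebras}\end{center}

Let $A$ be the path algebra of the cyclic quiver with $r$ vertices. A module is a space $V=\bigoplus_{i\in\mathbb Z/r}V_i$ with an operator $\xi$ of degree 1. Fix an integer $w$. Let $*$ send the vertex $i$ to $w-i$, and each arrow to plus or minus its reflection. Let $\epsilon$ be a sign on each vertex. A form then pairs $V_i$ with $V_{w-i}$.

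The reflection $i\mapsto w-i$ has two fixed points on the circle $\mathbb R/r\mathbb Z$, which we call \emph{mirrors}. A mirror at an integer $i$ gives the bilinear form $\beta(\cdot,\cdot)$ on $V_i$. A mirror at $i+\frac12$ gives $\beta(\xi\,\cdot,\cdot)$ on $V_i$. By choice of the signs and of $\Lambda$, each of these two forms can be required to be symmetric (sign $+$) or alternating (sign $-$). Call the two mirror signs $\epsilon_1,\epsilon_2$.

The degree one parts of Vinberg's classical graded Lie algebras \cite{V} have this shape. When $r=1$ we let $\epsilon_1$ belong to the integer mirror. Then $(-,+)$ gives the symplectic Lie algebra, $(+,-)$ gives the orthogonal Lie algebra for odd $q$, and $(+,+)$ gives symmetric matrices.

There are two kinds of strings. The nilpotent string $\langle a,l\rangle$ has basis $v,\xi v,\dots,\xi^{l-1}v$ with $v$ of degree $a$. On the string $J(\alpha,l)$, the operator $\xi^r$ acts on each $V_i$ as one Jordan block of size $l$ with eigenvalue $\alpha\ne0$. Both kinds are uniserial.

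\begin{theorem}\label{graded}
For every $q$, $r$, $\epsilon_1$, $\epsilon_2$, the factors of $Z_A$ are as follows.
\begin{enumerate}
\item The nilpotent strings form one block. The number $[\langle a,l\rangle,\langle a',l'\rangle]$ counts the $j$ with $1\le j\le\min(l,l')$ and $a\equiv a'+l'-j\pmod r$. The number $\nu\langle a,l\rangle$ is the sign of the mirror at $a+(l-1)/2$, or $0$ if there is no mirror there.
\item Suppose $\epsilon_1=\epsilon_2$ or $q$ is even. Each $\phi\ne T$ gives a block, whose modules are labelled by $\lambda=\lambda_\phi(\xi^r|V_0)$. Here $c(M)=c_{\epsilon_1,\epsilon_1}(\lambda,Q)$ for equal signs, and $c(M)=c_{-,+}(\lambda,Q)$ for unequal signs.
\item Suppose $\epsilon_1\ne\epsilon_2$ and $q$ is odd. The other blocks are the orbits of $\phi\neq T$ under negation of roots. Here $c(M)=c_{GL}(\lambda,Q)$ for an orbit of size two, and $c(M)=c_U(\lambda,\sqrt Q)$ for an orbit of size one.
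\end{enumerate}
\end{theorem}

\begin{proof}
The submodule of $\langle a',l'\rangle$ of length $j$ is $\langle a'+l'-j,j\rangle$, which gives the first count. A pairing of $\langle a,l\rangle$ with itself is an arbitrary choice of the numbers $b_j=\beta(\xi^jv,v)$, for those $j<l$ such that $a+j/2$ is a mirror. It is nondegenerate exactly when $b_{l-1}\ne0$. Up to sign, $b_j$ is the value of that mirror's form on the vector $\xi^{\lfloor j/2\rfloor}v$ paired with itself. So in a form, $b_j$ is free at a symmetric mirror and zero at an alternating one. This proves part 1.

Now let $\xi$ be invertible. Restrict to the space $V_i$ carrying the first mirror form $\beta_1$, and put $\zeta=\xi^r$. This identifies forms with bilinear forms $\beta_1$ of sign $\epsilon_1$ for which $\beta_1(\zeta\,\cdot,\cdot)$ has sign $\epsilon_2$. So we may take $r=1$, and the dual of $J(\alpha,l)$ is $J(\epsilon_1\epsilon_2\alpha,l)$. In part 3 this gives $\nu=0$.

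In part 2 with unequal signs, choose the alternating mirror to be the first. In all cases of part 2, subtracting a scalar from $\zeta$ then preserves the conditions. So $\nu(J(\alpha,l))$ is the same as for the nilpotent string of length $l$ with $r=1$. The formulas follow from $\sum_{i,j}\min(\lambda_i,\lambda_j)=\sum(\lambda_i')^2$.
\end{proof}

\begin{cor}
Let $q$ be even. With products over all $\phi$, including $\phi=T$,
\begin{align*}
1+\sum_{n\ge1}\frac{u^{2n}}{|Sp(2n,q)|}\sum_{\xi\in\mathfrak{sp}(2n,q)}\prod_\phi x_{\phi,\lambda_\phi(\xi)}
&=\prod_\phi\sum_\lambda x_{\phi,\lambda}\frac{u^{|\lambda|\deg\phi}}{c_{-,+}(\lambda,Q)},\\
1+\sum_{n\ge1}\sum_\pm\frac{u^{2n}}{|O^\pm(2n,q)|}\sum_{\xi\in\mathfrak o^\pm(2n,q)}\prod_\phi x_{\phi,\lambda_\phi(\xi)}
&=\prod_\phi\sum_\lambda x_{\phi,\lambda}\frac{(qu)^{|\lambda|\deg\phi}}{c_{-,-}(\lambda,Q)}.
\end{align*}
\end{cor}

\begin{proof}
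Take $r=1$. The Lie algebra of a quadratic form with polarization $\beta$ is defined by $\beta(\xi v,v)=0$. Each nondegenerate alternating $\beta$ is the polarization of $q^{2n}$ quadratic forms.
\end{proof}

\begin{center}{\bf The Symmetric Spaces}\end{center}

Let $E$ be $\F\times\F$ with the exchange of factors, or $\F_{q^2}$ with conjugation. Tensoring $A$ with $E$ replaces an orthogonal or symplectic group by a general linear or unitary group. Over $\bar\F$ it produces two copies of each string. Duality exchanges the copies, so $\nu=0$, and Frobenius exchanges them exactly when $E$ is a field.

The groups themselves come from $A=\F[y^{\pm1}]$ with $y^*=y^{-1}$ and $\epsilon=\pm1$, and from $A\otimes E$. For odd $q$, the Cayley transform identifies the blocks of $A$ at $y=\pm1$ with the nilpotent block for $r=1$ and signs $(\epsilon,-\epsilon)$. All other strings have $\nu=0$. Theorems \ref{main} and \ref{signs} then give the three cycle indices of \cite{F}.

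For the rest of this section $q$ is odd. An involution $\theta$ of a classical group $G$ determines $K=G^\theta$ and $X=\{y\in G:\theta(y)=y^{-1}\}$. The map $g\mapsto g\theta(g)^{-1}$ embeds $G/K$ in $X$, and turns double cosets of $K$ into orbits under conjugation.

First let $\theta$ be conjugation by a similitude $s$. Take $\epsilon=\pm1$, $\eta=\pm1$, $\delta\in\F^\times$, and
\[ A=\F\langle y^{\pm1},s\rangle/(s^2=\delta,\ sy=y^{-1}s),\qquad y^*=y^{-1},\quad s^*=\eta s, \]
tensored with $E$ in the last two rows of the table. The subalgebra $A_0$ is generated by $s$ and the scalars.
\begin{center}
\begin{tabular}{c|c|c|c}
$G$&$\eta$&$K$, for $\delta$ a square&$K$, for $\delta$ a nonsquare\\ \hline
$Sp$&$+$&$Sp\times Sp$&$Sp$ over $\F_{q^2}$\\
$O$&$+$&$O\times O$&$O$ over $\F_{q^2}$\\
$Sp$ or $O$&$-$&$GL$&$U$\\
$GL$&$+$&$GL\times GL$&$GL$ over $\F_{q^2}$\\
$U$&$+$&$U\times U$&$GL$ over $\F_{q^2}$
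\end{tabular}
\end{center}

\begin{theorem}\label{sym}
These algebras are serial. Their blocks are indexed by the irreducible polynomials $\phi$ of $z=y+y^{-1}$.
\begin{enumerate}
\item For $\phi\ne T\pm2$, modules are labelled by the partition $\lambda$ of $z$ on an eigenspace of $s$. The value of $c(M)$ is $c_{\epsilon\eta,\epsilon\eta}(\lambda,Q)$ if $G$ is symplectic or orthogonal, $c_U(\lambda,Q)$ if $G$ is unitary and $\deg\phi$ is odd, and $c_{GL}(\lambda,Q)$ otherwise.
\item For $\phi=T\pm2$, the strings are the nilpotent strings of Theorem \ref{graded} with $r=2$. Both mirrors have sign $\epsilon\eta$, and they lie at integers if $\eta=1$ and at half integers if $\eta=-1$. Frobenius exchanges the two degrees exactly when $\delta$ is a nonsquare. For $GL$ and $U$ the strings are doubled as described above.
\end{enumerate}
\end{theorem}

\begin{proof}
The element $z$ is central and self-adjoint, so we may fix its eigenvalue $z_0\in\bar\F$. The eigenspaces of $s$ give a grading modulo 2. They are orthogonal to each other if $\eta=1$, and totally isotropic if $\eta=-1$. For $z_0\neq-2$ put $\xi=(y-1)(y+1)^{-1}$. Then
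\[ \xi^*=-\xi,\qquad s\xi=-\xi s,\qquad \xi^2=\frac{z-2}{z+2},\qquad y=\frac{1+\xi}{1-\xi}. \]
This identifies our modules and forms with those of Theorem \ref{graded} for $r=2$, with both signs $\epsilon\eta$, on which $\xi^2$ has eigenvalue $(z_0-2)/(z_0+2)$. For $z_0=-2$ replace $y$ by $-y$. When $z_0\ne\pm2$, a string is determined by $z_0$, its length and (for $GL$ and $U$) its copy. This gives the Frobenius orbits, and hence part 1.
\end{proof}

The other classical families come from commutative algebras, whose strings are Jordan blocks. The algebra $\F[y^{\pm1}]$ with $y^*=y$ gives $GL/O$ and $GL/Sp$. For $\delta$ a nonsquare, the algebra $\F[a,b]/(a^2-\delta b^2-1)$ with trivial $*$ gives $U/O$ and $U/Sp$, through $y=a+b\sqrt\delta$. In these cases the blocks are the maximal ideals, and $c(M)=c_{\epsilon,\epsilon}(\lambda,Q)$, where $Q$ is the size of the residue field.

The second algebra with $a^*=a$, $b^*=-b$ gives $G(q^2)/G(q)$, after tensoring with $E$ if $G$ is linear or unitary. Over $\bar\F$ it is the algebra of the group case, with Frobenius composed with $y\mapsto y^{-1}$. So $d(M)$ is computed as for the group, and only the orbits $o$ change.

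\section{Application: The Characteristic Polynomial}\label{CHAR}

We consider a random matrix $y$ of one of two kinds.
\begin{enumerate}
\item[(I)] $y$ is uniform in $Sp(2n,q)$, $O^\pm(2n,q)$ or $O(2n+1,q)$. For even $q$ we identify the last group with the first.
\item[(II)] $q$ is odd, and $G$ is a general linear, unitary, symplectic or orthogonal group. An involution $s\in G$ has eigenspaces $V_\pm$ with $\dim V_+\ge\dim V_-$, where $\dim V_-$ is $2n$ in the symplectic case and $n$ otherwise. We put $y=s's$, where $s'$ is uniform among the involutions of $G$ with the same eigenspace dimensions.
\end{enumerate}

Each $y$ has a \emph{reduced polynomial} $f\in\F[T]$, monic of degree $n$. In case (I), write the characteristic polynomial as $T^nf(T+1/T)$. To do so, first delete a factor $T\pm1$ in odd dimension; in even dimension with $\det y\neq1$, first replace a factor $T^2-1$ by $(T-1)^2$. In case (II), $f$ is the characteristic polynomial of $y+y^{-1}$ on $V_-$, or its square root if $G$ is symplectic.

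Call $\phi$ \emph{interior} if it does not divide $T^2-4$. A root of such a $\phi$ is $\zeta+\zeta^{-1}$, where $\zeta\neq\pm1$ and $\zeta^{Q-e}=1$ for a unique $e=\pm1$. We call $e$ the \emph{sign} of $\phi$. The eigenvalues of $y$ other than $\pm1$ are exactly the $\zeta$ arising from interior factors of $f$. Write $f=f_1f_2$, where $f_1$ is the product of the interior factors of multiplicity one.

\begin{lemma}\label{poly}
There are constants $C,c>0$, depending only on $q$, with the following properties.
\begin{enumerate}
\item $\Pr(f)\le Cq^{-n}\prod_{\phi|f_1}(1+C/Q)\prod_{\phi^j\|f_2}C^{\sqrt j}$.
\item There is a sign $e_0$, depending on the distribution of $y$, such that $\Pr(f)\ge cq^{-n}\prod_{\phi|f}(1+1/Q)^{-1}$ whenever $f=f_1$ and the signs of its factors have product $e_0$.
\item The Jordan blocks of $y$ have size at most $C$ times the largest multiplicity in $f$.
\end{enumerate}
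\end{lemma}

\begin{proof}
In case (I) the argument is the familiar one; compare \cite{F,FST}. Boundedly many semisimple classes have a given $f$. The chance that the semisimple part of $y$ lies in one of them is the proportion of unipotent elements in its centralizer. The centralizer has a factor $GL(j,Q)$ or $U(j,Q)$ for each interior $\phi^j\|f$, and at most two symplectic or orthogonal factors.

By Steinberg's theorem, a connected group has $q^{\dim-\mathrm{rank}}$ unipotent elements over $\F$. So the proportion is $Q^{-j}(1+O(1/Q))$ for the former factors, and $O(q^{-j})$ for a factor of the latter kind in dimension $2j$ or $2j+1$. The last bound also holds for $O^\pm(2j,q)$ with $q$ even. Indeed, a unipotent element of $Sp(2j,q)$ preserves at most as many quadratic forms with the given polarization as it has fixed vectors. Steinberg's theorem for a vector stabilizer shows that the average number of fixed vectors is at most $q+1$. This proves part 1.

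If $f=f_1$, a class with this polynomial exists, subject only to a condition on the product of the signs in $O^\pm(2n,q)$. Its centralizer has order at most $2\prod(Q+1)$. This gives part 2, and part 3 is clear.

In case (II) apply Theorem \ref{sym} with $\delta=\eta=1$, and put $\Delta=\dim V_+-\dim V_-$. On an interior block, both $s$ and $s'$ have eigenspaces of equal dimension. On the block $z=\pm2$, the unipotent square root of $\pm y$ conjugates $\pm s$ to $s'$. So our $y$ correspond to the modules for which the whole excess $\Delta$ lies in the block $z=2$.

At a factor of multiplicity $j$, the strings have total length $O(j)$, apart from copies of the string on which $y=s=1$. This gives part 3. It also shows that there are at most $C^{\sqrt j}$ choices for $M_\phi$, each involving $O(\sqrt j)$ orbits $o$. For a simple interior factor there is one choice, and $(1+1/Q)^{-1}\le1/h_o\le1+2/Q$. In general $1/h_o$ is bounded.

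When $f=f_1$, the number $d(M)$ has the constant value
\[ d_0=\Delta^2+n\ \ (GL,\,U),\qquad \tbinom{\Delta+1}2+3n\ \ (Sp),\qquad \tbinom\Delta2\ \ (O). \]
The variety $\mathcal X$ of involutions $s'$ is irreducible, since over $\bar\F$ it is open in a Grassmannian or in a product of two. The condition $f=f_1$ is open on it. By Lemma \ref{dim}, $d(M)$ is the dimension of the space of skew-adjoint endomorphisms of $M$, which is upper semicontinuous. Hence $d(M)\ge d_0$ always.

In each case $\dim K-\dim\mathcal X=d_0-n$. The orders of the classical groups therefore give $|K|/|\mathcal X(\F)|\asymp q^{d_0-n}$. Multiplying by $\sum1/c(M)$ proves part 1. It also proves part 2, unless $G$ is orthogonal, since otherwise the forms on $V_\pm$ are unique up to isometry.

For orthogonal $G$ and $f=f_1$ we must match the discriminants of $V_+$ and $V_-$. On the block of $\phi$, the space $V_+$ is $\F_Q$ with form $\mathrm{Tr}(\alpha vw)$, and $V_-=(y-y^{-1})V_+$ has form $\mathrm{Tr}(\alpha(4-z^2)vw)$. The two signs in Theorem \ref{signs} are the two square classes of $\alpha$. They have equal weight, and changing between them changes both discriminants. The product of the two discriminants has quadratic character $e(-1)^{(Q-1)/2}$.

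So for $\Delta=0$, half of the weight has the required discriminants, provided the product of the signs $e$ is correct. For $\Delta>0$, the sign on the fixed space of $y$ corrects the remaining discriminant, and each choice of it carries at least a third of the weight.
\end{proof}

\section{Application: The Average Order}\label{ORDER}

Fix $q$ and a real $t>0$. Implied constants depend only on these, and $p$ denotes a prime.

A \emph{part} is a pair $(a,e)$ with $a\ge1$ and $e=\pm1$. Put $N(a,e)=q^a-e$. If $2^v\|a$, the \emph{type} of the part is $\tau=(v,e)$. Its \emph{layers} are $0,\dots,v$ when $e=1$, and $v+1$ alone when $e=-1$. Then
\[ N(a,e)=\prod_{d\in D(a,e)}\Phi_d(q), \]
where $\Phi_d$ is the cyclotomic polynomial and $D(a,e)$ consists of the numbers $2^id'$ with $i$ a layer and $d'$ an odd divisor of $a$. Two parts are \emph{compatible} if they have no layer in common. Put
\[ \kappa_{(v,e)}=\sum_{2^v\|m}\frac1{2m(q^m-e)^t},\qquad \kappa=\sum_\tau\kappa_\tau. \]
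For $t=1$ this is the constant of Theorem \ref{intro}.

Let $\bk=(k_\tau)$ be a vector of nonnegative integers with finite sum $k$, and take a list with $k_\tau$ parts of type $\tau$. Define
\[ Z_p(\bk)=\sum_J(p-1)^{-|J|},\qquad \Pi_p(\bk)=(1-1/p)^kZ_p(\bk), \]
where $J$ runs over the pairwise compatible subsets of the list. If each part is marked independently with probability $1/p$, then $\Pi_p$ is the chance that the marked parts are pairwise compatible. In particular $1-k^2/p^2\le\Pi_p\le1$. Set
\[ H(L)=\sum_\bk\ \prod_p\Pi_p(\bk)\prod_\tau\frac{(\kappa_\tau L)^{k_\tau}}{k_\tau!}. \]

\begin{theorem}\label{order}
For $y$ as in (I) or (II), and $n\to\infty$,
\[ E\bigl[\ord(y)^t\bigr]=\frac{q^{tn}}n\,H(\log n)\,\exp\bigl(O((\log\log n)^4)\bigr). \]
Moreover,
\[ \log H(L)=e^{-\gamma}\kappa\frac L{\log L}\Bigl(1+O\Bigl(\frac{\log\log L}{\log L}\Bigr)\Bigr). \]
\end{theorem}

The proof takes four lemmas. Put $L=\log n$, $\ell=\log L$ and $W=L^6$. Choose $Y\asymp\ell$ with $q^{-tY}\le L^{-20}$. Factor each $a$ as $mbr$, where the prime factors of $m$, $b$, $r$ lie in $[2,Y]$, $(Y,W]$, $(W,\infty)$ respectively. These three letters keep this meaning below. The fundamental lemma of the sieve \cite{HR} and partial summation give
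\begin{equation}\label{sieve}
\sum_{r\le R}\frac1r=\vartheta\,(\log R+O(\ell))\quad(R\ge1),\qquad \vartheta=\prod_{p\le W}(1-1/p)\asymp1/\ell.
\end{equation}

We also use a \emph{deletion principle}. Let $g\ge0$ be a symmetric function of lists which does not decrease when an entry is deleted, and let $w,w'\ge0$ be weights. Expanding the product gives
\[ \sum_k\frac1{k!}\sum_{\pi_1,\dots,\pi_k}g(\pi)\prod_i(w+w')(\pi_i)\le e^{\sum w'}\sum_k\frac1{k!}\sum_{\pi_1,\dots,\pi_k}g(\pi)\prod_iw(\pi_i). \]
This applies to $g=\prod_p\Pi_p$. Thus changing the numbers $\kappa_\tau L$ by a total amount $h$ changes $\log H$ by at most $h$. It also applies to
\[ \rho(\pi)=\Bigl(\lcm_iN(\pi_i)\Big/\prod_iN(\pi_i)\Bigr)^t. \]
In a series such as $H$, with total weight $O(L)$, the terms with $k>L^2$ sum to $o(1)$, while the empty list contributes 1. We may therefore restrict such series to $k\le L^2$.

\begin{lemma}\label{up1}
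$E[\ord(y)^t]\ll q^{tn}\,\Xi/n$, where
\[ \Xi=\sum_k\frac1{k!}\sum_{\pi_i=(a_i,e_i),\ a_i\le n}\rho(\pi)\prod_{i=1}^k\frac1{2a_i}. \]
\end{lemma}

\begin{proof}
Attach to an interior $\phi$ the part formed by its degree and sign. At most $q^a/2a$ polynomials have a given part. The order of the semisimple part of $y$ divides twice the least common multiple of the numbers $Q-e$ over interior $\phi|f$. The order of the unipotent part is at most $q$ times the size of the largest Jordan block. Also $Q+1\le Q^j$ for $j\ge2$. So Lemma \ref{poly} gives
\[ E[\ord(y)^t]\ll q^{tn}\sum_{f_2}R(f_2)\sum_k\frac1{k!}\sum_{\sum a_i=n-\deg f_2}\rho(\pi)\prod_i\frac{1+Cq^{-a_i}}{2a_i}, \]
where $R(f_2)=\prod_{\phi^j\|f_2}C^{\sqrt j}Q^{-j}$. Interior factors of $f_2$ have $j\ge2$, so $\sum R(f_2)(1+\deg f_2)$ converges.

Multiply each term by $1=(\deg f_2+\sum a_i)/n$. In the term carrying $a_i$, delete the $i$th part. Its size is determined by the other data, and its weight times $a_i$ is bounded. Now drop the condition on $\sum a_i$, and remove the weights $Cq^{-a}/2a$ by the deletion principle.
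\end{proof}

\begin{lemma}\label{up2}
$\Xi\le H(L)\exp(O(\ell^4))$.
\end{lemma}

\begin{proof}
The function $\rho$ is submultiplicative when a list is split in two. So we may first split off each type $(v,e)$ with $2^v>Y$. Its parts have total weight $O(2^{-v}L)$, and all their values $N$ are divisible by $q^{2^v}-e$. Hence $j\geq1$ of them have $\rho\le(q^Y-1)^{-t(j-1)}$, and the type contributes $1+O(2^{-v}L)$. The product of these contributions is $\exp(O(\ell^2))$.

For the remaining parts, let $n_d$ be the number of $i$ with $d\in D(\pi_i)$. Then
\begin{equation}\label{rho}
\rho\le\prod_d\Phi_d(q)^{-t\max(n_d-1,0)}.
\end{equation}
We keep two disjoint families of factors in (\ref{rho}).

The first family consists of the $d\le2Y^2$ with no prime factor above $Y$. Its product is at most $\exp(O(Y^4))\prod_i\omega(\pi_i)$, where
\[ \omega(a,e)=\prod_{d\in D(m,e),\ d\le2Y^2}\Phi_d(q)^{-t}. \]
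If $m\le Y^2$, then $\omega=N(m,e)^{-t}$. If $m>Y^2$, start from $2^v\le Y$ and multiply by odd prime factors of $m$ to reach a divisor $m'\in(Y,Y^2]$. Since $m/m'$ is odd, $\omega\le N(m',e)^{-t}\ll L^{-20}$.

The second family consists of the $d=2^ip$ with $Y<p\le W$. Its product does not decrease under deletion. So the parts with $m>Y^2$ may be deleted at the cost of a bounded factor.

Fix the types of the $k$ parts which remain, and sum over the $b_i$ with weights $1/b_i$, one prime $p$ at a time. The event that $p$ divides $b_i$ exactly for $i\in J$ has weight $(p-1)^{-|J|}$. Choose a maximal pairwise compatible subset $J_0\subseteq J$. Every other member of $J$ repeats a layer of $J_0$. Since $\Phi_{2^ip}(q)\ge q^{p-1}/4$, each such member costs a factor $O(L^{-20})$ in (\ref{rho}). The sum for $p$ is therefore at most $Z_p(\bk)(1+O(L^{-20}))^k$.

The sum over $m$ for a part of type $\tau$ is at most $\kappa_\tau$. The sum over $r\le n$ is given by (\ref{sieve}). Using $Z_p\ge1$ for $p\le Y$, we obtain
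\[ \Xi\le\exp(O(\ell^4))\sum_\bk\prod_{p\le W}\Pi_p(\bk)\prod_\tau\frac{(\kappa_\tau L^+)^{k_\tau}}{k_\tau!},\qquad L^+=L+O(\ell). \]
For $k\le L^2$ we have $\prod_{p>W}\Pi_p\ge1-k^2/W\ge\frac12$. So the sum is $O(H(L^+))$, which is at most $H(L)e^{O(\ell)}$.
\end{proof}

\begin{lemma}\label{lcm}
Suppose that in a list of parts $(a_i,e_i)$, no prime above $Y$ divides the sizes of two incompatible parts. Then $\rho\ge\prod_iN(m_i,e_i)^{-t}$.
\end{lemma}

\begin{proof}
Write $N_i=N(a_i,e_i)$. We claim that $\gcd(N_i,N_j)$ divides $N(m_i,e_i)$ for $i\ne j$. Let $g$ be a prime power dividing both $N_i$ and $N_j$. The case $g=2$ is clear. If $g>2$, the order $d$ of $q$ modulo $g$ lies in both $D(a_i,e_i)$ and $D(a_j,e_j)$. So the two parts are incompatible, and $d$ has no prime factor above $Y$. Hence $d\mid2m_i$. As $a_i/m_i$ is odd, $q^{m_i}\equiv q^{a_i}\equiv e_i\pmod g$, proving the claim.

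For any prime, choose $j$ for which its exponent in $N_j$ is largest. By the claim, its exponent in every other $N_i$ is at most its exponent in $N(m_i,e_i)$. The lemma follows.
\end{proof}

\begin{lemma}\label{low}
$E[\ord(y)^t]\ge q^{tn}n^{-1}H(L)\exp(-O(\ell^3))$.
\end{lemma}

\begin{proof}
Consider a set $\pi$ of parts with distinct sizes $a_i>W$, with $\sum a_i=n$ and $\prod e_i=e_0$. Choose $\zeta_i$ independently and uniformly among the roots of unity of order dividing $N_i=N(a_i,e_i)$, and put $N=\lcm N_i$. The least common multiple of their orders is $N$ with probability at least $\prod_{p|N}(1-1/p)\gg1/L$. The chance that some $\zeta_i+\zeta_i^{-1}$ has degree below $a_i$ is $O(\sum q^{-a_i/2})$, which is negligible.

Each interior polynomial with part $(a_i,e_i)$ arises from $2a_i$ values of $\zeta_i$. By part 2 of Lemma \ref{poly}, the polynomials $f$ with set of parts $\pi$ therefore contribute
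\begin{equation}\label{contrib}
\gg\frac{q^{tn}}L\,\rho(\pi)\prod_i\frac1{2a_i}
\end{equation}
to $E[\ord(y)^t]$.

We build $\pi$ from $k\le L^2$ small parts and three or four large ones. Put $B=\exp(C\ell^2)$ with $C$ large, and $R=n/(BYL^7)$. Fix the types $\bk$. The small parts have sizes $m_ib_ir_i$, chosen as follows.
\begin{enumerate}
\item Take $m_i\le Y$. Summing $1/(2mN(m,e)^t)$ over these values for the type $\tau$ gives a number $\kappa'_\tau$, where $\sum_\tau(\kappa_\tau-\kappa_\tau')=O(L^{-20})$.

\item Take $b_i\le B$, coprime for incompatible parts. Without the bound $B$, the sum of $\prod1/b_i$ is $\prod_{Y<p\le W}Z_p(\bk)$. Replacing $b_i$ by 1 preserves the condition, so the event $b_i=b$ has relative weight at most $1/b$. Moreover,
\[ \sum_{b>B}\frac1b\le B^{-1/\log W}\prod_{p\le W}\bigl(1-p^{-1+1/\log W}\bigr)^{-1}\le L^{-3}. \]
So the bound $B$ discards at most half of the sum.

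\item Take $1<r_i\le R$, pairwise coprime. By (\ref{sieve}), each $r_i$ alone has weight $\vartheta L^-$, where $L^-=L-O(\ell^2)$. The event $p\mid r_i$ has relative weight at most $2/p$. So coprimality discards a proportion at most $4k^2/W\le\frac12$.
\end{enumerate}

The small parts have distinct sizes above $W$, with total at most $n/L^5$. Let $n'$ be what remains of $n$. By Vinogradov's theorem \cite{Va}, a large odd integer $x$ has $\gg x^2/\log^3x$ representations as a sum of three primes. Apply this to $n'$ if $n'$ is odd. Otherwise apply it to $n'-p_0$, for each prime $p_0\in[n/8,n/4]$.

For each such $x$, only $O(n^2/L^4)$ representations involve a repeated prime or a prime below $n/L^4$. So the sets of three or four distinct primes above $n/L^4$ with sum $n'$ have total weight $\sum\prod1/p\gg1/(nL^4)$. Use these as the large parts, with signs chosen so that $\prod e_i=e_0$.

The whole set satisfies the hypothesis of Lemma \ref{lcm}, and the large parts have $m=1$. Each set of small parts arises from $\prod k_\tau!$ lists. Summing (\ref{contrib}) gives
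\[ E[\ord(y)^t]\gg\frac{q^{tn}}{nL^5}\sum_{\bk:\,k\le L^2}\vartheta^k\prod_{Y<p\le W}Z_p(\bk)\prod_\tau\frac{(\kappa'_\tau L^-)^{k_\tau}}{k_\tau!}. \]
Only $O(\log Y)$ types occur, so $\prod_{p\le Y}Z_p\le(1+k)^{O(Y\log Y)}\le\exp(O(\ell^3))$. After inserting these factors, the sum is at least half of the series $H$ formed with the weights $\kappa_\tau'L^-$. By the deletion principle, that series is at least $H(L)\exp(-O(\ell^2))$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{order}:}
Lemmas \ref{up1}, \ref{up2} and \ref{low} give the first assertion. For the second, let
\[ P(k)=\prod_p\Bigl(1-\frac1p\Bigr)^k\Bigl(1+\frac k{p-1}\Bigr),\qquad H_1(x)=\sum_kP(k)\frac{x^k}{k!}. \]
The number $P(k)$ is the density of pairwise coprime $k$-tuples of integers \cite{T}. Parts of one type are incompatible, so
\[ 1+\frac k{p-1}\le Z_p(\bk)\le\prod_\tau\Bigl(1+\frac{k_\tau}{p-1}\Bigr). \]
Hence $H_1(\kappa L)\le H(L)\le\prod_\tau H_1(\kappa_\tau L)$.

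Split the product for $P(k)$ at $p=k$. The estimates of Mertens and Chebyshev give
\[ P(k)=(e^{-\gamma}/\log k)^k\exp(O(k/\log k)). \]
The terms of $H_1(x)$ with $k\le x/\log^3x$ total $\exp(O(x/\log^2x))$. For the others, $\log k\ge\log x-3\log\log x$. This proves the upper bound in
\[ \log H_1(x)=e^{-\gamma}\frac x{\log x}\Bigl(1+O\Bigl(\frac{\log\log x}{\log x}\Bigr)\Bigr), \]
and the term $k=\lfloor e^{-\gamma}x/\log x\rfloor$ proves the lower bound.

Apply this estimate to $x=\kappa L$, and to $x=\kappa_\tau L$ when $\kappa_\tau\ge\ell^{-3}$. For the other types use $\log H_1(x)\le x$. Since $\kappa_{(v,e)}\asymp2^{-v}q^{-t2^v}$, they contribute $O(L/\ell^3)$ in all. This completes the proof, and Theorem \ref{intro} is the case $t=1$.\hfill$\Box$

\section{Suggestions for Future Research}\label{FUTURE}

\begin{enumerate}
\item For even $q$, Theorem \ref{main} records the underlying module but does not separate the isometry classes of forms on it. Find an analog of Theorem \ref{signs}. Pairs of involutions in characteristic 2 are not covered at all, because the algebra is then not serial.
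\item Theorem \ref{order} is not an asymptotic equivalence. Determine the true size of the factor $\exp(O((\log\log n)^4))$, and allow $q$ to grow with $n$.
\item Use Theorems \ref{graded} and \ref{sym} to find the limiting proportions of regular and semisimple elements in the classical symmetric spaces.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{BKS} E. Bannai, N. Kawanaka and S.-Y. Song, The character table of the Hecke algebra $H(GL_{2n}(F_q),Sp_{2n}(F_q))$, \emph{J. Algebra} 129 (1990).
\bibitem{B} J. R. Britnell, Cycle index methods for finite groups of orthogonal type in odd characteristic, \emph{J. Group Theory} 9 (2006).
\bibitem{BGS} A. E. Brouwer, R. Gow and J. Sheekey, Counting symmetric nilpotent matrices, \emph{Electron. J. Combin.} 21 (2014).
\bibitem{DPS} J. D. Dixon, C. E. Praeger and \'A. Seress, Strong involutions in finite special linear groups of odd characteristic, \emph{J. Algebra} 498 (2018).
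\bibitem{F} J. Fulman, Cycle indices for the finite classical groups, \emph{J. Group Theory} 2 (1999), 251--289.
\bibitem{FG1} J. Fulman and R. Guralnick, Conjugacy class properties of the extension of $GL(n,q)$ generated by the inverse transpose involution, \emph{J. Algebra} 275 (2004).
\bibitem{FG2} J. Fulman and R. Guralnick, Enumeration of commuting pairs in Lie algebras over finite fields, \emph{Ann. Comb.} 22 (2018).
\bibitem{FGS} J. Fulman, R. Guralnick and R. Stong, Enumerating orbits of finite classical groups on their Lie algebras, arXiv:2611.22082.
\bibitem{FNP} J. Fulman, P. M. Neumann and C. E. Praeger, A generating function approach to the enumeration of matrices in classical groups over finite fields, \emph{Mem. Amer. Math. Soc.} 176 (2005).
\bibitem{FST} J. Fulman, J. Saxl and P. H. Tiep, Cycle indices for finite orthogonal groups of even characteristic, \emph{Trans. Amer. Math. Soc.} 364 (2012).
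\bibitem{GPR} S. P. Glasby, C. E. Praeger and C. M. Roney-Dougal, Involution centralisers in finite unitary groups of odd characteristic, \emph{J. Algebra} 545 (2020).
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{Ku} J. Kung, The cycle structure of a linear transformation over a finite field, \emph{Linear Algebra Appl.} 36 (1981).
\bibitem{M} J. MacWilliams, Orthogonal matrices over finite fields, \emph{Amer. Math. Monthly} 76 (1969).
\bibitem{O} T. Ohta, The singularities of the closures of nilpotent orbits in certain symmetric pairs, \emph{T\^ohoku Math. J.} 38 (1986).
\bibitem{Po} G. Polya, Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen, \emph{Acta Math.} 68 (1937).
\bibitem{QSS} H.-G. Quebbemann, W. Scharlau and M. Schulte, Quadratic and Hermitian forms in additive and abelian categories, \emph{J. Algebra} 59 (1979).
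\bibitem{Sc} E. Schmutz, The expected order of a random unitary matrix, arXiv:math/0609052.
\bibitem{St1} R. Stong, Some asymptotic results on finite vector spaces, \emph{Adv. in Appl. Math.} 9 (1988).
\bibitem{St2} R. Stong, The average order of a matrix, \emph{J. Combin. Theory Ser. A} 64 (1993).
\bibitem{T} L. T\'oth, The probability that $k$ positive integers are pairwise relatively prime, \emph{Fibonacci Quart.} 40 (2002).
\bibitem{Va} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.
\bibitem{V} E. B. Vinberg, The Weyl group of a graded Lie algebra, \emph{Math. USSR Izv.} 10 (1976).
\bibitem{W} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963).
\end{thebibliography}

\end{document}
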